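# Conformation Tensor and Effective Viscosity of Rodlike Polymers in Strong Fluctuating Shear without Closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of drag reduction by rodlike polymers obtains the mean conformation tensor $R_{ij}$ and the polymer stress from closure assumptions. We derive their behavior at large mean shear $S$ without closure, in three dimensions, for prescribed and possibly anisotropic fluctuations. For smooth fluctuations, $R_{xy}$ and $R_{yy}$ both decay as $S^{-1/2}$, with explicit prefactors. The component $R_{zz}$ tends to a positive constant, so the rods never align fully with the flow. For white noise we find the limiting orientation density in closed form, and with it the prefactor of the shear-thinning law of Brownian rods. In both cases the effective viscosity is asymptotic to $3\nu_pR_{yy}$, and the estimate $R_{yy}\sim R_{xy}^2$ fails.

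## I. Introduction

The established explanation of drag reduction by rodlike polymers treats them as an effective viscosity proportional to the wall-normal component of the mean conformation tensor [1,2]. Let $S$ be the mean shear, $K$ the turbulent energy and $y$ the distance from the wall. The theory estimates the polymer stress, dissipation and conformation as

$$\langle\sigma_{xy}\rangle\approx c_1\nu_pR_{yy}S,\qquad \epsilon^p\approx c_2\nu_pR_{yy}\frac K{y^2},\qquad R_{xx}\approx1\gg R_{xy}\gg R_{yy}\sim R_{xy}^2, \tag{1}$$

with $c_1\simeq6$. Benzi, Ching, De Angelis and Procaccia [3] extended the first relation to finite Deborah number and computed $R_{ij}$. They factorized the fourth moments and took the correlations between rods and velocity gradients to be isotropic. Neither step is controlled.

Results without closure mostly concern white noise. Hinch and Leal [4] identified an angular boundary layer of width $S^{-1/3}$, and Chertkov et al. [5] described the tumbling and the algebraic tails that it produces. Turitsyn [6] found the distribution of the angle in the shear plane. However, $R_{yy}$ depends on both angles. Their joint boundary-layer density [7] and the resulting viscosity [8] have, to our knowledge, been obtained only numerically. Time correlations of the gradients are known to matter in turbulent shear flow [9], and we know of no three-dimensional solution that includes them.

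This paper solves the strong-shear problem for both smooth and white fluctuations. Throughout the limit, the statistics of the gradient seen by a rod are prescribed and held fixed.

The equations of motion for the director $\mathbf n$ and the stress are those of [1,3]:

$$\dot{\mathbf n}=\mathcal S\mathbf n-(\mathbf n\cdot\mathcal S\mathbf n)\mathbf n,\qquad \sigma_{ij}=6\nu_p(\mathbf n\cdot\mathcal S\mathbf n)n_in_j,\qquad \mathcal S_{ij}=S\delta_{ix}\delta_{jy}+s_{ij}(t). \tag{2}$$

Here $\nu_p$ is the polymer viscosity, and $s$ is traceless with zero mean. Equivalently, $\mathbf n=\mathbf l/|\mathbf l|$ with $\dot{\mathbf l}=\mathcal S\mathbf l$. We write $R_{ij}=\langle n_in_j\rangle$, $\epsilon^p=\langle\sigma_{ij}s_{ij}\rangle$ and $c_1=\langle\sigma_{xy}\rangle/(\nu_pR_{yy}S)$, and abbreviate

$$q=s_{yx},\qquad r=s_{yz},\qquad p=s_{zx},\qquad e_{ij}=(s_{ij}+s_{ji})/2 .$$

A rod is released with any orientation independent of $s$. Brackets denote the ensemble and long-time average. If the long-time limit does not exist, our statements hold for every limit point.

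## II. Results

### A. The stress

Eliminating the quartic term from Eqs. (2) gives the Giesekus form of the stress [10],

$$\sigma_{ij}=3\nu_p\Big[(\mathcal S\mathbf n)_in_j+n_i(\mathcal S\mathbf n)_j-\frac d{dt}(n_in_j)\Big]. \tag{3}$$

For differentiable stationary fluctuations and any $S$, averaging yields

$$|\langle\sigma_{xy}\rangle-3\nu_pR_{yy}S|\le3\nu_p\langle|s|\rangle,\qquad \epsilon^p=6\nu_pS\langle n_ye_{xj}n_j\rangle+O\big(\nu_p\langle|s|^2+|\dot s|\rangle\big). \tag{4}$$

Thus $c_1\to3$ whenever $SR_{yy}\to\infty$. The main task is to find $R_{yy}$.

### B. Smooth fluctuations

Let $s=s^0+g$, where $s^0$ and $g$ are independent, stationary and traceless, with $C^3$ paths. We assume:

- The process $s^0$ is ergodic. It may be non-Gaussian, or zero.
- The process $g$ is Gaussian. Its spectral density on the traceless matrices is at least $c(1+k^2)^{-N}$ times the identity, for some $c>0$ and integer $N$. Its amplitude may be arbitrarily small.
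- The quantity $\sup_{[0,1]}(|s|+|\dot s|)$ has a finite second moment.

At a time when $q<0$, let $\kappa$ be the value of $rp/\dot q$ at the most recent zero of $q$. Define

$$\mathbf m=\begin{cases}q^{1/2}\,(1,0,0),&q>0,\\ |q|^{3/2}(q^2+p^2)^{-1/2}\,(0,1,p/q),&q<0,\ \kappa>1/2,\\ 0,&\text{otherwise.}\end{cases} \tag{5}$$

**Result 1.** *As $S\to\infty$,*

$$S^{1/2}R_{xy}\to\langle m_x\rangle>0,\qquad S^{1/2}R_{yy}\to\langle m_y\rangle>0, \tag{6}$$

$$R_{zz}\to\Big\langle\frac{q^2}{q^2+r^2}\,\mathbf 1\{q<0,\ \kappa<-1/2\}\Big\rangle>0, \tag{7}$$

$$c_1=3+O(S^{-1/2}),\qquad S^{-1/2}\epsilon^p\to6\nu_p\langle e_{xj}m_j\rangle . \tag{8}$$

These limits involve only the statistics of $s$. The first says that the Lyapunov exponent is asymptotic to the mean instantaneous growth rate. Results of that type are known for other randomly driven linear systems [11]. The limits of $R_{yy}$ and $R_{zz}$ retain a memory of the past through $\kappa$.

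### C. White noise

Now let $s$ be Gaussian white noise, in the Stratonovich sense, that diffuses $\mathbf n$ in every direction. Suppose that

$$\langle q(t)q(0)\rangle=2D\delta(t),\qquad\langle p(t)p(0)\rangle=2\chi^2D\delta(t),\qquad\langle q(t)p(0)\rangle=0 .$$

The last condition follows from spanwise mirror symmetry. The remaining covariances are arbitrary. Brownian rotation with diffusivity $D$ produces an orientation process of this kind, with $\chi=1$. Put $h=(2D/S)^{1/3}$.

**Result 2.** *As $S\to\infty$, the pair $(a,b)=(n_y,\,n_z/\chi)/(hn_x)$ converges in law to the density*

$$P(a,b)=\frac1Z\int_0^\infty u^{1/2}\exp\Big[-\frac{u^3}6-2u\Big(a-\frac u2\Big)^2-\frac{ub^2}2\Big]du,\qquad Z=\frac\pi3\,6^{1/6}\,\Gamma(1/6). \tag{9}$$

*Moreover $c_1=3+O(S^{-2/3})$, and*

$$\frac{R_{xy}}h\to\lambda_*=\frac{6^{1/3}\sqrt\pi}{2\Gamma(1/6)},\qquad \frac{R_{yy}}{R_{xy}}\to\sqrt3\int_0^\infty\frac{d\xi}{(1+\xi^2)^{3/2}(1+4\chi^2\xi^2)^{1/2}} . \tag{10}$$

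The constant $\lambda_*$ and the marginal density of $a$ agree with [6]. The joint density and the second limit are the new parts.

## III. Derivation for smooth fluctuations

We fix the unit of time and take $S\ge1$. Constants $C$ never depend on $S$. In pathwise estimates from Sec. III B onward they may depend on the realization of $s$.

### A. An a priori bound

Let $n_\perp=(n_y^2+n_z^2)^{1/2}$, and for $0<h\le1$ set $F=\tanh(n_y/h)\arcsin n_x$. The mean shear contributes to $\dot F$ the amount

$$S\Big[n_yn_\perp\tanh\frac{n_y}h-\frac{n_y^2}h\,\mathrm{sech}^2\frac{n_y}h\;n_x\arcsin n_x\Big]\ge S\big(|n_y|n_\perp-Ch\big). \tag{11}$$

The fluctuations contribute at most $C|s|/h$ in absolute value. In this section we take $h=S^{-1/2}$.

Next, $Sn_xn_y=d\ln|\mathbf l|/dt-\mathbf n\cdot s\mathbf n$. The length of $(l_x,S^{1/2}l_y,l_z)$ is within a factor $S^{1/2}$ of $|\mathbf l|$, and its logarithmic derivative is bounded by $CS^{1/2}(1+|s|)$. Integrating both estimates over any interval $I$ gives

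$$S^{1/2}\Big(\int_I|n_y|n_\perp dt+\Big|\int_In_xn_y\,dt\Big|\Big)\le C\int_I(1+|s|)\,dt+C\,\frac{1+\ln S}{S^{1/2}}, \tag{12}$$

with an absolute constant $C$.

### B. Adapted variables

A $C^1$ random curve in the plane with uniformly bounded one-time density almost surely misses the origin [12]. The Gaussian part of $s$ lets us apply this to $(q,\dot q)$, $(q,r)$, $(q,p)$ and $(q,\dot q\pm2rp)$. Hence all zeros of $q$ are simple, and at each of them $\kappa\notin\{0,\pm1/2\}$.

Between zeros, put $\omega=(S|q|)^{1/2}$ and

$$w_1=l_x+\frac{rl_z}q,\quad w_2=\frac{Sl_y}\omega,\quad w_3=\frac{l_z}q,\qquad\text{so that}\quad \mathbf l=\Big(w_1-rw_3,\ \frac{\omega w_2}S,\ qw_3\Big). \tag{13}$$

Substitution gives

$$\dot{\mathbf w}=\Big(\omega J+\frac Bq+B_1+\frac{B_2}\omega\Big)\mathbf w, \tag{14}$$

$$J=\begin{pmatrix}0&1&0\\ \mathrm{sgn}\,q&0&0\\0&0&0\end{pmatrix},\qquad B=\begin{pmatrix}rp&0&-r(rp+\dot q)\\0&-\dot q/2&0\\p&0&-(rp+\dot q)\end{pmatrix}.$$

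The matrices $B_1$ and $B_2$ are independent of $S$ and are $C^2$ up to the zeros of $q$.

### C. Locking while $q>0$

For $q>0$, let $\mathbf v=(w_1+w_2,\,w_1-w_2,\,w_3)$. Then $\dot{\mathbf v}=[\omega\,\mathrm{diag}(1,-1,0)+O(1/q)]\mathbf v$. Call the rod *locked* if $\zeta=(v_2,v_3)/v_1$ satisfies $|\zeta|\le1$. Locked solutions obey

$$\frac{d|\zeta|}{dt}\le-\omega|\zeta|+\frac Cq,\qquad\frac{d|\zeta-\tilde\zeta|}{dt}\le\Big(-\omega+\frac Cq\Big)|\zeta-\tilde\zeta| . \tag{15}$$

As long as $\omega q\ge2C$, locking therefore persists and locked directions approach one another.

Fix $t_1<t_2$. We claim that the probability that $q>0$ on $[t_1,t_2]$ while the rod is unlocked at $t_2$ tends to zero. The convergence is uniform in the initial orientation and in release times before $t_1$.

Let $t'=t_1+S^{-2}$, let $\Phi$ propagate $\mathbf l$ from $t'$ to $t_2$, and put $\Omega=\int_{t'}^{t_2}\omega\,dt$. A locked solution shows that $\|\Phi\|\ge e^\Omega/(CS^{1/2})$. For large $S$, a rod that is unlocked at $t_2$ was unlocked throughout. It then has $v_1^2\le|\mathbf v|^2/2$, so $|\Phi\mathbf n(t')|\le CS^{1/2}e^{\Omega/2}$. If $\mathbf f$ is the leading right singular vector of $\Phi$, such a rod satisfies

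$$|\mathbf f\cdot\mathbf n(t')|\le CSe^{-\Omega/2}\le\exp(-S^{1/4}) \tag{16}$$

once $S$ exceeds a threshold that depends only on the realization of $s$.

To show that (16) is improbable, choose a smooth $\varphi\ge0$ supported in $(0,1)$ with unit integral. Set $\varphi_S(t)=S^{-2N}\varphi(S^2(t-t_1))$. Its $H^N$ norm is bounded. By the spectral assumption, $\varphi_SE$ has bounded Cameron–Martin norm for every traceless matrix $E$ of unit norm. We can thus write $g=\varphi_S\,\xi+g^\perp$, where $\xi$ is a Gaussian traceless matrix, independent of $g^\perp$, with bounded inverse covariance.

Condition on everything except $\xi$. This fixes $\mathbf f$ and $\mathbf n_1=\mathbf n(t_1)$. The values of $\xi$ for which $|s|\le S$ on $[t_1,t']$ form a convex set, and this event has probability tending to one. On it, all propagators within $[t_1,t']$ equal $\mathrm{Id}+O(1/S)$.

Take $\mathbf l(t_1)=\mathbf n_1$ and vary $\xi$ along $E=\mathbf f\mathbf n_1^T-(\mathbf f\cdot\mathbf n_1)\mathrm{Id}/3$. By Duhamel's formula, the derivative of $\mathbf f\cdot\mathbf l(t')$ is

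$$S^{-2N-2}\big[1-(\mathbf f\cdot\mathbf n_1)^2/3+O(1/S)\big]\ge\tfrac12S^{-2N-2}.$$

The conditional density of $\xi$ along each such line is bounded. Within the convex set, (16) therefore has probability $O(S^{2N+2}e^{-S^{1/4}})$. This proves the claim.

### D. Passage through a zero of $q$

Let $q$ turn negative at $t=0$, and suppose the rod is locked at a fixed time in the preceding interval $q>0$. A subscript $0$ denotes values at $t=0$. Set

$$\delta=(S|\dot q_0|)^{-1/3},\qquad\tau=t/\delta,\qquad\mathbf L=(l_x,\ S\delta\, l_y,\ l_z/\delta).$$

On bounded intervals of $\tau$, the equation for $\mathbf l$ converges to

$$L_1'=L_2,\qquad L_2'=-\tau L_1+r_0L_3/|\dot q_0|,\qquad L_3'=p_0L_1 . \tag{17}$$

Thus $A=L_1$ satisfies $A'''+\tau A'+(1+\kappa)A=0$, and

$$w_1=-A''/\tau,\qquad w_2=A'/|\tau|^{1/2},\qquad r_0w_3=w_1-A. \tag{18}$$

Since $\omega q$ is of order $|\tau|^{3/2}$, every limit of normalized solutions is locked for all sufficiently negative $\tau$. The contraction (15), applied to (17) from $\tau=-\infty$, shows that at most one solution has this property, up to a factor. It is the generalized Airy function [13]

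$$A(\tau)=\frac1{2\pi i}\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}k^\kappa e^{k^3/3+\tau k}dk, \tag{19}$$

where the contour passes to the right of the origin. Integration by parts verifies the differential equation. As $\tau\to-\infty$, the saddle at $k=|\tau|^{1/2}$ gives $A^{(j)}\sim|\tau|^{j/2}A$, so $\zeta\to0$ by (18).

For $\tau\to+\infty$, deform the contour into two paths through the saddles $\pm i\tau^{1/2}$ and a Hankel loop around the negative axis. This gives

$$A=\frac{\tau^\alpha}{\sqrt\pi}\Big[\cos\Big(\tfrac23\tau^{3/2}+\pi\alpha\Big)+O(\tau^{-3/2})\Big]+\tau^\beta\Big[\frac1{\Gamma(-\kappa)}+O(\tau^{-3})\Big], \tag{20}$$

with $\alpha=\kappa/2-1/4$ and $\beta=-1-\kappa$. The same formula gives the derivatives, because differentiating (19) raises $\kappa$ by one.

Define $\rho=|w_3|/(w_1^2+w_2^2)^{1/2}$ and $\mu=\alpha-\beta=\frac34(2\kappa+1)$. For the limiting solution, Eqs. (18) and (20) give

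$$\rho=c_\kappa\tau^{-\mu}(1+o(1))+O(\tau^{-3/2})\quad(\mu>0),\qquad 1/\rho\to0\quad(\mu<0). \tag{21}$$

Here $c_\kappa=\sqrt\pi/|r_0\Gamma(-\kappa)|$, which is nonzero when $0<|\kappa|<1/2$.

### E. The interval $q<0$

We must continue (21) to times $t$ of order one, short of the next zero of $q$. There $\tau$ is of order $S^{1/3}$.

In the variables $\mathbf v=(w_1-iw_2,\,w_1+iw_2,\,w_3)$, Eq. (14) reads

$$\dot{\mathbf v}=(\omega\Lambda+G/t)\mathbf v,\qquad\Lambda=\mathrm{diag}(i,-i,0).$$

For $\tau\ge1$, the matrices $(t\,d/dt)^jG$ with $j\le2$ are bounded. The real parts of the diagonal of $G$ are $(\alpha,\alpha,\beta)+O(t)$, and $1/(\omega t)=O(\tau^{-3/2})$.

We apply two steps of the standard repeated diagonalization [14]. Choose an off-diagonal $T$ so that $[\omega\Lambda,T]$ cancels the off-diagonal part of $G/t$. Then $T=O(\tau^{-3/2})$, and the change of basis $\mathrm{Id}+T$ leaves a remainder $O(\tau^{-3/2}/t)$. A second change of basis, $\mathrm{Id}+O(\tau^{-3})$, reduces the off-diagonal remainder to $O(\tau^{-3}/t)$.

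Call the new variables $\tilde{\mathbf v}$, and put $\tilde\rho=\sqrt2\,|\tilde v_3|/(|\tilde v_1|^2+|\tilde v_2|^2)^{1/2}$. While $\tilde\rho\le1$ we have $\tilde\rho=\rho+O(\tau^{-3/2})$ and

$$\frac{d\tilde\rho}{d\tau}=\Big[-\frac\mu\tau+O(\delta+\tau^{-5/2})\Big]\tilde\rho+O(\tau^{-4}).$$

Integrating from a large fixed $\tau=M$ gives

$$\tilde\rho(\tau)=\tau^{-\mu}\Big[\gamma\,M^\mu\tilde\rho(M)+O\Big(\int_M^\tau u^{\mu-4}du\Big)\Big],\qquad C^{-1}\le\gamma\le C, \tag{22}$$

with constants independent of $M$. While $\tilde\rho\ge1$, the same holds for $1/\tilde\rho$ with $\mu$ replaced by $-\mu$.

Choose $M$ large, and then $S$ large. By (21), $\tilde\rho(M)$ is small if $\mu>0$, and $1/\tilde\rho(M)$ is small if $\mu<0$. By (22) that quantity stays below one. Three cases result, uniformly on compact parts of the interval $q<0$.

**(i) $\kappa<-1/2$.** Here $1/\rho\to0$, so $\mathbf n$ becomes parallel to $(-r,0,q)$.

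**(ii) $|\kappa|<1/2$.** Here $0<\mu<3/2$. By (21), $M^\mu\tilde\rho(M)\ge c_\kappa/2$, whereas the integral in (22) is $O(M^{\mu-3})$. Thus $\rho$ is of exact order $S^{-\mu/3}$, and $S^{-1/2}\ll\rho\ll1$.

**(iii) $\kappa>1/2$.** Here $\mu>3/2$, so $\tilde\rho=o(S^{-1/2})$. The last row of $T$ gives $\tilde v_3=w_3+pw_2/(q\omega)+O(|\mathbf w|/S)$. Consequently

$$l_z=(p/q)\,l_y+o(S^{-1/2}|\mathbf w|). \tag{23}$$

### F. The averages

Assume for now that the rod is locked near the start of each interval $q>0$. Let $I$ be a compact interval free of zeros of $q$. We show that

$$S^{1/2}\int_In_y\mathbf n\,dt\to\int_I\mathbf m\,dt,\qquad\int_In_z^2\,dt\to\int_I\frac{q^2\,\mathbf 1\{q<0,\ \kappa<-1/2\}}{q^2+r^2}\,dt . \tag{24}$$

If $q>0$, Eq. (15) gives $\zeta\to0$, and (24) follows from (13).

If $q<0$, the matrix $J$ is antisymmetric, so $|\mathbf w|$ changes by a bounded factor. Hence $S\int_In_xn_y\,dt=O(\ln S)$, which settles the $x$ component.

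In cases (i) and (ii) we have $|n_y|=o(|n_z|)$. Then (12) gives $S^{1/2}\int_In_y^2\,dt\to0$. The identity

$$\frac d{dt}\arctan\frac{l_x}{l_z}=\frac{Sn_yn_z}{1-n_y^2}+O(1),$$

together with (12), gives $S^{1/2}\int_In_yn_z\,dt\to0$.

The limit of $n_z^2$ in case (i) is immediate. In cases (ii) and (iii), write $(w_1,w_2)=\bar w(\cos\psi,-\sin\psi)$. Then $\dot\psi=\omega+O(1)$ and $d\ln\bar w/dt=O(1)$. Since $l_x=\bar w(\cos\psi+o(1))$ and $l_z=o(\bar w)$, we get $\int_In_z^2\,dt\to0$.

It remains to count the tumbles in case (iii). Fix a small $\vartheta$. The times with $|\cos\psi|>\vartheta$ contribute $O(\vartheta^{-2})$ to $S\int_I|n_y|n_\perp dt$, which is negligible against $S^{1/2}$. During one passage through $|\cos\psi|\le\vartheta$, the component $l_y$ is constant to relative accuracy $O(\vartheta^2)+o(1)$, and $\dot l_x=Sl_y(1+o(1))$. Letting $S\to\infty$ and then $\vartheta\to0$, and using (23), each passage contributes

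$$S\int n_y^2\,dt\to\int_{-\infty}^\infty\frac{|l_y|\,dl_x}{l_x^2+l_y^2(1+p^2/q^2)}=\frac{\pi|q|}{\sqrt{q^2+p^2}} .$$

Its contribution to $S\int n_yn_z\,dt$ is $p/q$ times this. Passages occur at the rate $\omega/\pi$, which proves (24). By (12) and $n_z^2\le1$, small neighborhoods of the zeros contribute little. So (24) holds on every bounded interval.

We now average over realizations. By stationarity, it suffices to prove convergence of the ensemble averages over $[0,1]$ along a subsequence of any sequence $S_j\to\infty$ with release times tending to $-\infty$.

By Sec. III C and the Borel–Cantelli lemma, we can choose the subsequence so that, almost surely, the rod is eventually locked at each rational time with $q>0$. Since $g$ is mixing, $s$ is ergodic, and $q$ was almost surely positive at some past time. Thus (24) holds almost surely.

Integration by parts allows the weight $e_{xj}(t)$ to be inserted in the first limit of (24). The bound (12) and the moment assumption justify dominated convergence. This gives the limits (6) and (7), and with (4) the limit of $\epsilon^p$.

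Finally, the Cameron–Martin space of $g$ contains all smooth traceless functions of compact support. The law of $s$ on a bounded interval therefore has full support in $C^1$. The events $\{q>0\}$, $\{q<0,\kappa>1/2\}$ and $\{q<0,\kappa<-1/2\}$ each contain an open set of paths, so the three limits are positive. The estimate for $c_1$ follows from (4) and (6). This completes the proof of Result 1.

## IV. Derivation for white noise

We use the rescaling of Pinsky and Wihstutz [15]: $\mathbf L=(l_x,\,l_y/h,\,l_z/(\chi h))$, with time measured in units of $1/(Sh)$. The coefficients of the equation for $\mathbf L$ become polynomials in $h$. At $h=0$ the equation is

$$dL_1=L_2\,dt,\qquad dL_2=L_1\,dW_1,\qquad dL_3=L_1\,dW_2, \tag{25}$$

with independent Wiener processes $W_1$ and $W_2$.

**The limiting density.** The variables $a=L_2/L_1$ and $b=L_3/L_1$ satisfy $da=-a^2dt+dW_1$ and $db=-ab\,dt+dW_2$. Let $\Psi$ be the integrand in (9). Then

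$$\partial_a(a^2\Psi)+\partial_b(ab\Psi)+\tfrac12(\partial_a^2+\partial_b^2)\Psi=\partial_u\big[(2au-u^2)\Psi\big], \tag{26}$$

since both sides equal

$$\big(2u^4-8au^3+10a^2u^2-4a^3u+\tfrac12u^2b^2-aub^2+3a-\tfrac52u\big)\Psi .$$

Integration over $u$ shows that $P$ solves the stationary equation. The Gaussian integrals over $a$ and $b$ leave the weight $\pi u^{-1/2}e^{-u^3/6}$, whose integral is $Z$.

As a density on the projective plane, homogeneous of degree $-3$, $P$ takes the form

$$\frac1Z\int_0^\infty v^{1/2}\exp\Big[-\tfrac23L_1^6v^3+2L_1^3L_2v^2-\big(2L_2^2+\tfrac12L_3^2\big)v\Big]dv . \tag{27}$$

This is smooth across $L_1=0$, so it is stationary there too. The formula is suggested by Kolmogorov's kernel for integrated Brownian motion [16], written in the variable $L_1^3/3$.

The drift of $\frac12\ln(L_1^2+\vartheta^2L_2^2)$ is $a/(1+\vartheta^2a^2)+O(\vartheta^2)$. At fixed $u$, the mean of $a$ is $u/2$. Averaging and letting $\vartheta\to0$ shows that $(L_1,L_2)$ grows at the rate $\langle u\rangle/2=\lambda_*$.

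The direction of $(L_1,L_2)$ has a unique stationary law [6,15]. Two solutions that share $(L_1,L_2)$ differ by a constant in $L_3$, so their directions merge. Every stationary law of (25) is therefore a mixture of $P$ and a point mass at the fixed direction $\hat{\mathbf z}$.

**Convergence.** Any weak limit of the stationary laws as $h\to0$ is such a mixture. Let $\Delta$ be its mass at $\hat{\mathbf z}$. The top Lyapunov exponent is the stationary mean of the drift of $\ln|\mathbf L|$. That drift is continuous, and it vanishes at $\hat{\mathbf z}$ when $h=0$. The exponent therefore tends to $(1-\Delta)\lambda_*$.

We now use a theorem of Furstenberg and Kifer [17]. Suppose that laws of random invertible matrices converge weakly, with the logarithms of the norms of the matrices and their inverses uniformly integrable. If the support of the limiting law has at most one nontrivial invariant subspace, then the top exponents of the i.i.d. products converge.

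The unit-time propagators meet these conditions. A subspace invariant under those of (25) is invariant under the matrix units $E_{12}$, $E_{21}$ and $E_{31}$, and the only nontrivial one is the $z$ axis. The exponent thus tends to $\lambda_*$, and $\Delta=0$. This proves (9). In the original units the exponent is $SR_{xy}+O(1)$, which gives the first limit in (10).

**The component $R_{yy}$.** Away from $\hat{\mathbf z}$, the vector fields of $E_{12}$, $E_{21}$, $E_{31}$ and their commutators span the tangent plane. Hörmander's local estimates [18] then hold uniformly for small $h$, so the stationary densities converge locally uniformly there. As a distribution,

$$\frac{n_y^2}h=\frac{hL_2^2}{L_1^2+h^2(L_2^2+\chi^2L_3^2)}\to\frac{\pi L_2^2\,\delta(L_1)}{(L_2^2+\chi^2L_3^2)^{1/2}} .$$

To control the neighborhood of $\hat{\mathbf z}$, we use $F$ from Sec. III A with the present $h$. Its second derivatives on the sphere are $O(h^{-2})=O(Sh)$. Stationarity and (11) give $\langle|n_y|n_\perp\rangle\le Ch$. The region $|L_2|\le\vartheta|L_3|$ therefore contributes at most $C\vartheta$ to $R_{yy}/h$.

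Evaluating (27) at $L_1=0$, $L_2=1$, we obtain

$$\frac{R_{yy}}h\to\frac{\pi\,\Gamma(3/2)}Z\int_{-\infty}^\infty\frac{dL_3}{(2+L_3^2/2)^{3/2}(1+\chi^2L_3^2)^{1/2}} .$$

The substitution $L_3=2\xi$ gives the second limit in (10).

The Stratonovich means of the fluctuating terms in (3) are averages of bounded functions of $\mathbf n$. Hence $\langle\sigma_{xy}\rangle=3\nu_pSR_{yy}+O(1)$. Since $SR_{yy}$ is of order $S^{2/3}$, this completes the proof of Result 2.

## V. Comparison with the closure theory

At fixed fluctuation strength, the three calculations behave as follows.

| | Closure [3] | White noise | Smooth fluctuations |
|---|---|---|---|
| $R_{xy}$ | $S^{-1/3}$ | $S^{-1/3}$ | $S^{-1/2}$ |
| $R_{yy}$ | $S^{-2/3}$ | $S^{-1/3}$ | $S^{-1/2}$ |
| $\lim R_{zz}$ | $0$ | $0$ | positive |

The closure underestimates $R_{yy}$ because this average is carried by brief tumbles. The tumbles also explain the value of $c_1$. The estimate $c_1\simeq6$ of [1] replaces $n_x^2n_y^2$ by $n_y^2$, but over a tumble the first quantity integrates to half the second. The $xy$ equation of [3] also implies $c_1=3$, although 6 is printed there.

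For a closer comparison, take isotropic Gaussian fluctuations,

$$\langle s_{ij}(t)s_{kl}(0)\rangle=\mathcal C(t)\,(4\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}).$$

**Finite Deborah number.** Let $\mathcal C=\frac12D\delta(t)$. The director diffuses with diffusivity $D$. The noise adds a drift $3D/2$ to $\ln|\mathbf l|$, and its radial and angular increments are uncorrelated. The mean stress and the stationarity of $n_xn_y$ then give

$$\langle\sigma_{xy}\rangle=6\nu_p\big(S\langle n_x^2n_y^2\rangle+\tfrac32DR_{xy}\big),\qquad SR_{yy}-2S\langle n_x^2n_y^2\rangle=6DR_{xy}.$$

Multiplying the equation for the stationary density $f$ by $\ln f$ and integrating gives $3SR_{xy}=D\int|\nabla f|^2/f>0$. Therefore

$$\frac32<c_1=\frac32+\frac{3\langle n_x^2n_y^2\rangle}{R_{yy}}<3\qquad\text{for every }S/D>0 . \tag{28}$$

In this model the stress law of [3] thus holds without closure at every Deborah number, with $c_1$ confined within a factor of two.

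**Dissipation and alignment.** Let $\mathcal C$ satisfy the assumptions of Sec. II B. The processes $s_{xx}$, $s_{xy}+q/4$ and $s_{xz}+p/4$ are independent of $(q,r,p)$. Equation (8) becomes

$$S^{-1/2}\epsilon^p\to-\tfrac94\nu_p\big\langle|q|^{1/2}(q^2+p^2)^{1/2}\,\mathbf 1\{q<0,\ \kappa>1/2\}\big\rangle<0 . \tag{29}$$

The rods pass energy from the mean flow to the fluctuations, while the total dissipation $S\langle\sigma_{xy}\rangle+\epsilon^p$ stays positive. The second relation in (1) therefore cannot follow from rod kinematics alone.

If the same signal is slowed down without bound, $|\kappa|\to\infty$ with either sign equally likely. The limit (7) then approaches $1/8$.

**Brownian rods.** For $\chi=1$, the integral in (10) equals $\frac23(\mathsf K-\mathsf E)$, where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $\sqrt3/2$. Hence

$$R_{xy}\simeq0.3645\,(D/S)^{1/3},\qquad R_{yy}\simeq0.398\,(D/S)^{1/3}.$$

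For rigid dumbbells without hydrodynamic interaction, the polymer viscosity relative to its zero-shear value is $3R_{yy}$ [10]. With relaxation time $t_r=1/(6D)$, its asymptote is $0.657\,(St_r)^{-1/3}$. The commonly quoted prefactor $0.678$ comes from numerical solutions at finite shear [8,10].

## VI. Conclusions

The law $\langle\sigma_{xy}\rangle\propto\nu_pR_{yy}S$ survives the removal of the closure, and its strong-shear coefficient is 3. The accompanying estimates of the conformation tensor change. The components $R_{yy}$ and $R_{xy}$ are of the same order, and smooth fluctuations keep a finite fraction of the rods away from the streamwise direction at arbitrarily large shear.

Results 1 and 2 are asymptotic, and they concern prescribed fluctuations in a uniform mean shear. They do not determine the velocity profile of a channel in which the rods modify the turbulence. Equation (3) remains exact in that flow, where its $xy$ average gains the transport term $-3\nu_p\,d\langle u_yn_xn_y\rangle/dy$. A natural test in simulations is to sort rods by the value of $\kappa$ at the last zero of $\partial u_y/\partial x$ and look for the thresholds $\pm1/2$.
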